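\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\title{Cubical coarse medians of special groups and their abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two geometric actions of a virtually cocompact special group on CAT(0) cube complexes induce the same coarse median if and only if they have the same convex-cocompact cyclic subgroups, and that this can be tested in finitely many abelian subgroups. We then settle both parts of a conjecture of Fioravanti, Levcovitz and Sageev on right-angled Coxeter groups. A cubical coarse median on such a group is determined by its restrictions to the maximal virtually abelian parabolic subgroups, as conjectured. The conjectured finiteness fails: there are infinitely many cubical coarse medians as soon as the defining graph has an induced square which is not bonded, and this is the only obstruction to uniqueness.
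\end{abstract}

\tableofcontents

\section{Introduction}

A group which acts geometrically on one CAT(0) cube complex usually does so on many others. Each such action, or \emph{cubulation}, transfers the median of the complex to a ternary operation on the group. This operation is well defined up to bounded error and is called a \emph{cubical coarse median}; it is an instance of Bowditch's coarse medians \cite{Bow}. It decides which subgroups are convex-cocompact \cite{FLS}, and the automorphisms preserving it have well-behaved fixed subgroups \cite{Fio}. A hyperbolic group has at most one cubical coarse median. On the other hand $\mathbb Z^2$ has infinitely many, since any two independent elements can serve as coordinate axes. This contrast raises the following question.

\begin{question}\label{q:main}
Is a cubical coarse median determined by what it does on abelian subgroups?
\end{question}

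The closest results are due to Fioravanti, Levcovitz and Sageev \cite{FLS}. They prove that twistless right-angled Artin groups have a unique cubical coarse median, and they describe the cubical coarse medians with ``decomposable flats'' on the other right-angled Artin groups. For a right-angled Coxeter group $W_\Gamma$, they prove that a cubulation in which all dihedral parabolic subgroups are convex-cocompact induces the same coarse median as the Davis complex. In these results, one of the two structures being compared is the standard one, up to an automorphism. For arbitrary pairs they propose:

\begin{conj}[{\cite[Section 1.2]{FLS}}]\label{conj}
Let $W_\Gamma$ be a right-angled Coxeter group.
\begin{itemize}
\item[(a)] $W_\Gamma$ has only finitely many cubical coarse medians.
\item[(b)] A cubical coarse median on $W_\Gamma$ is determined by its restrictions to the maximal virtually abelian parabolic subgroups.
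\end{itemize}
\end{conj}

Our main theorem answers Question~\ref{q:main} for all virtually cocompact special groups in the sense of Haglund and Wise \cite{HW}. No specialness is assumed of the two cubulations being compared.

\begin{thm}\label{intro:main}
Let $G$ be a virtually cocompact special group. There exist finitely many abelian subgroups $A_1,\dots,A_n\leq G$ such that, for any two cubulations $X_1,X_2$ of $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $X_1$ and $X_2$ induce the same coarse median;
\item[(ii)] the same cyclic subgroups of $G$ are convex-cocompact in $X_1$ and in $X_2$;
\item[(iii)] the same cyclic subgroups of $A_1,\dots,A_n$ are convex-cocompact in $X_1$ and in $X_2$.
\end{itemize}
\end{thm}

For instance, an automorphism of $G$ preserves the coarse median of a cubulation exactly when it permutes the convex-cocompact cyclic subgroups. Our first application is:

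\begin{thm}\label{intro:b}
Conjecture~\ref{conj}(b) holds for every right-angled Coxeter group.
\end{thm}

This is specific to the cubical setting. On many right-angled groups, Mangioni \cite{Man} constructs a continuum of equivariant coarse medians which agree on abelian parabolic subgroups.

Following \cite{FLS}, an induced square of $\Gamma$ is \emph{bonded} if it shares exactly three vertices with another induced square. By \cite[Corollary C]{FLS}, the cubical coarse median of $W_\Gamma$ is unique if every induced square is bonded. The converse is left open there. We prove it in a strong form.

\begin{thm}\label{intro:a}
The group $W_\Gamma$ has a unique cubical coarse median if every induced square of $\Gamma$ is bonded, and infinitely many otherwise.
\end{thm}

So Conjecture~\ref{conj}(a) holds only when the coarse median is unique. In particular (b) does not imply (a) as stated, contrary to what is announced in \cite{FLS}. The reason is that the rotated action of $D_\infty\times D_\infty$ on the square grid depends on a ratio of translation lengths, which the coarse median remembers. Corollary~\ref{cor:slopes} shows that these ratios are the only source of infiniteness.

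Our starting point is an idea of Genevois \cite{Gen}. He studies the centraliser of an isometry $g$ by splitting the union of the axes of its powers as the product of the convex hull of one axis with a transversal, and by examining the action of $g$ on the transversal. In general the centraliser sees only a small part of the transversal. We show that, for a convex-cocompact element of a special group, this defect disappears in every cubulation, even for finite segments of an axis. The position along the axis then becomes a coordinate which can be compared between cubulations. The comparison is an induction modelled on Behrstock's inequality for subsurface projections \cite{Beh} and its cubical version \cite{BHS}.

Section~\ref{s:prel} contains background and introduces \emph{ladders}. Minimising sets are studied in Section~\ref{s:min}. In Section~\ref{s:markers} we build the coordinates, called \emph{markers}, and in Section~\ref{s:main} we deduce Theorem~\ref{intro:main}. Theorems~\ref{intro:b} and~\ref{intro:a} are proved in Section~\ref{s:app}, and Section~\ref{s:q} records two questions that we cannot answer.

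\section{Preliminaries}\label{s:prel}

\subsection{Cube complexes and projections}

A CAT(0) cube complex is regarded as its vertex set with the graph metric. We write $I(x,y)$ for the interval between $x$ and $y$, $N(J)$ for the carrier of a hyperplane $J$, and $\pi_K$ for the projection onto a convex subcomplex $K$. Logarithms are in base $2$. The following standard facts are used freely.
\begin{itemize}
\item The hyperplanes separating $x$ from $\pi_K(x)$ are those separating $x$ from $K$. The hyperplanes separating $\pi_K(x)$ from $\pi_K(y)$ are those which separate $x$ from $y$ and cross $K$. The map $\pi_K$ preserves medians, and $\pi_K(x)\in I(x,q)$ for all $q\in K$.
\item Let $K,K'$ be convex, at distance $n$. The hyperplanes crossing $\pi_K(K')$ are those crossing both $K$ and $K'$. For each $0\leq j\leq n$ there is a \emph{parallel copy} of $\pi_K(K')$ at distance $j$ from $K$: it is crossed by the same hyperplanes, and $\pi_K$ maps it isometrically onto $\pi_K(K')$. For $j=n$ it can be taken in $K'$.
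\item For $K,K'$ convex, $d(\pi_K(x),K')\leq d(x,K')+d(K,K')$. If finitely many convex subcomplexes meet, the distance from a vertex to their intersection is at most the sum of its distances to each of them.
\end{itemize}

\begin{lemma}\label{lem:log}
Let $K$ be convex and let $u$ be a $\theta$-Lipschitz real function on the complex, with $\theta\geq1$. Assume that $|u(x)-u(y)|\leq\theta$ whenever $d(x,y)\leq d(x,K)/\theta-\theta$. Then
$$|u(x)-u(\pi_K(x))|\leq\theta'\log(2+d(x,K))$$
for all $x$, where $\theta'$ depends only on $\theta$.
\end{lemma}

\begin{proof}
A geodesic from $\pi_K(x)$ to $x$ is at distance $t$ from $K$ at time $t$. For $t\geq2\theta^2$, the function $u$ changes by at most $\theta$ between time $t$ and any later time up to $(1+1/2\theta)t$.
\end{proof}

\subsection{Convex-cocompact subgroups}

Let $X$ be a cubulation of $G$. A subgroup is \emph{convex-cocompact} if it acts cocompactly on a non-empty convex subcomplex, and an element is convex-cocompact if the subgroup it generates is. The convex hull of any orbit of such a subgroup is then cocompact. The property is stable under commensurability and finite intersections \cite[Section 2.2]{FLS}. We also recall that if finitely many subgroups $H_i$ act cocompactly on subsets $P_i$, then $\bigcap H_i$ acts cocompactly on the intersection of the $r$-neighbourhoods of the $P_i$, for every $r$.

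\begin{thm}[{\cite[Theorem 2.17]{FLS}}]\label{thm:FLS}
Two cubulations of a group induce the same coarse median if and only if they have the same convex-cocompact subgroups.
\end{thm}

\begin{thm}[{\cite[Theorem 3.6]{WW}}]\label{thm:WW}
Let $X$ be a cubulation of $G$. Let $A\leq G$ be virtually abelian of rank $r$, and not virtually contained in an abelian subgroup of larger rank. Then $A$ acts cocompactly on a convex subcomplex which is a product of $r$ quasi-lines.
\end{thm}

Subdividing $X$, or passing to a finite-index subgroup of $G$, changes neither the coarse median nor convex-cocompactness. So we assume that hyperplanes are never inverted. Every infinite-order element then has a combinatorial axis \cite{Hag}.

\subsection{Special groups}

Until the end of Section~\ref{s:main}, $G$ is a cocompact special group. After passing to a finite-index subgroup, $G$ lies in a right-angled Artin group $A_\Theta$ and acts cocompactly on a convex subcomplex $Y$ of the universal cover of the Salvetti complex \cite{HW}. Vertices of $Y$ are elements of $A_\Theta$. Hyperplanes are labelled by vertices of $\Theta$, and transverse hyperplanes have adjacent labels. Conversely, two hyperplanes with adjacent labels whose carriers meet are transverse. Let $N$ be the number of vertices of $\Theta$. For $\Lambda\subset\Theta$, let $\Lambda^\perp$ be the set of vertices adjacent to every vertex of $\Lambda$.

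Two elements of $A_\Theta$ either commute or generate a free group of rank two \cite{Bau}. In particular $C_G(g^n)=C_G(g)$ for $n\neq0$. A non-trivial element is \emph{pure} if it has the form $gug^{-1}$, where $u$ is cyclically reduced and its support $\Lambda$ is not a join. Its centraliser in $A_\Theta$ is then the product of $gA_{\Lambda^\perp}g^{-1}$ with an infinite cyclic subgroup of $gA_\Lambda g^{-1}$. Every non-trivial element is a product of commuting pure factors, and its centraliser is the intersection of theirs \cite{Ser}.

To a vertex $g\in Y$ and a subset $\Lambda\subset\Theta$ we associate
$$F=Y\cap gA_\Lambda,\qquad \Phi=Y\cap gA_{\Lambda^\perp},\qquad \Pi=Y\cap gA_{\Lambda\cup\Lambda^\perp}=F\times\Phi,$$
$$U=G\cap gA_\Lambda g^{-1},\qquad \Psi=G\cap gA_{\Lambda^\perp}g^{-1}.$$
Two vertices of $F$ in the same $G$-orbit are in the same $U$-orbit. So $U$ acts cocompactly on $F$, and likewise $\Psi$ on $\Phi$. There are finitely many $G$-orbits of pairs $(g,\Lambda)$, so constants depending only on such a pair can be chosen uniformly. The subsets $\{a\}\times\Phi$ are the \emph{fibres} of $\Pi$.

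\medskip\noindent\textbf{Convention.} We fix equivariant quasi-isometries between $Y$ and the cubulations of $G$ under consideration, and use them tacitly to move points, subsets and functions from one complex to another. The constants implicit in $O(\cdot)$ depend only on these data and on choices made once and for all.

\subsection{Ladders}

Given disjoint hyperplanes $W,W'$ of $Y$, let $\Lambda(W,W')$ be the set of labels of $W$, of $W'$, and of the hyperplanes separating them.

\begin{definition}
A \emph{ladder} consists of the following data.
\begin{itemize}
\item A finite or bi-infinite sequence $(W_j)$ of at least two disjoint hyperplanes of $Y$, its \emph{rungs}. Each rung separates its predecessor from its successor, and $\Lambda(W_i,W_j)$ is the same set $\Lambda$ for all $i\neq j$.
\item A geodesic $\beta$ with labels in $\Lambda$ which crosses every rung. For a finite ladder, $\beta$ crosses only the two extreme rungs and the hyperplanes separating them, and its length is the \emph{size} of the ladder.
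\end{itemize}
\end{definition}

Given a ladder, we pick $g\in\beta$ and use the notation $F,\Phi,\Pi,U,\Psi$ for the pair $(g,\Lambda)$. The \emph{region} of the ladder is $R=\mathrm{Hull}(\beta)\times\Phi$. The \emph{level} $\lambda(x)$ of a vertex $x$ is the signed number of rungs separating $g$ from $x$. Thus $|\lambda(x)-\lambda(y)|$ rungs separate $x$ from $y$. The function $\lambda$ is $\Psi$-invariant.

\begin{lemma}\label{lem:contract}
For every ladder:
\begin{itemize}
\item[(i)] for $i\neq j$, there is a fibre of $\Pi$ lying within $d(p,p')$ of $p$ for all $p\in N(W_i)$ and $p'\in N(W_j)$;
\item[(ii)] if $d(x,y)<d(x,R)$, then $|\lambda(x)-\lambda(y)|\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
A hyperplane transverse to $W_i$ and $W_j$ is transverse to all the hyperplanes separating them, so its label is in $\Lambda^\perp$. Hence the projection of $N(W_j)$ onto $N(W_i)$ has all its labels in $\Lambda^\perp$. It meets $F$, because $F$ is convex and meets both carriers. So it lies in a fibre, and (i) follows.

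This also shows that a hyperplane transverse to two rungs crosses $R$. In (ii), some hyperplane $W$ separates both $x$ and $y$ from $R$. Every rung separating $x$ from $y$ is transverse to $W$, so there is at most one.
\end{proof}

\begin{lemma}\label{lem:exist}
\begin{itemize}
\item[(i)] Two vertices $x,y\in Y$ at distance $L\geq2N$ are separated by all the rungs of a ladder with $\beta\subset I(x,y)$ and with at least $(L/2N)^{1/N}$ rungs.
\item[(ii)] If $a\in G$ is pure and $\beta\subset Y$ is an axis of $a$, then $\beta$ carries a bi-infinite ladder $(a^{jn}W)_{j\in\mathbb Z}$ for some hyperplane $W$ and some $n\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Dilworth's theorem, $x$ and $y$ are separated by a nested chain of at least $L/N$ hyperplanes. We check by induction on $m$ that a chain of $k^m+1$ hyperplanes, whose extreme terms satisfy $|\Lambda(W,W')|\leq m$, contains $k+1$ rungs of a ladder. Cut the chain into $k$ consecutive pieces with $k^{m-1}+1$ terms each. If every piece has the same label set as the whole chain, the cutting points are the required rungs. Otherwise some piece has a smaller label set, and induction applies. Since $I(x,y)$ is convex, $\beta$ can be chosen inside it.

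(ii) Let $W$ cross $\beta$. The complement of the support of $a$ is a connected graph, so it contains a closed walk which starts at the label of $W$ and visits every vertex. Choose successive hyperplanes along $\beta$ with these labels, starting at $W$ and ending at a translate $a^nW$. Consecutive ones are not transverse, so they form a chain. Hence $\Lambda(W,a^nW)$ is the whole support.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
There exists $k_0$ such that every finite ladder with at least $k_0$ rungs satisfies one of the following:
\begin{itemize}
\item $U=\langle c\rangle$ for a pure element $c$, and $C_G(c)$ acts cocompactly on $\Pi$;
\item $U$ is not cyclic, and $\Psi=C_G(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
Two disjoint hyperplanes which no hyperplane separates have non-adjacent labels. Every label of $\Lambda$ is joined to that of $W_1$ by a chain of such pairs, so $\Lambda$ is not a join.

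The number of $U$-orbits of halfspaces of $F$ is uniformly bounded. So, for $k_0$ large, some $u\in U$ sends the forward halfspace of a rung to that of a later rung. An axis of $u$ crosses these two rungs and every hyperplane between them. Hence $u$ is pure with support $\Lambda$.

If $U$ is cyclic, then $C_G(u)$ preserves $\Pi$ and contains $U\times\Psi$. Otherwise, some $u'\in U$ does not commute with $u$. The description of the centraliser of $u$ then gives $C_G(u)\cap C_G(u')=\Psi$.
\end{proof}

In the first case we call $c$ a \emph{line}. There are finitely many conjugacy classes of lines. In the second case we call the ladder \emph{branching}.

\section{Minimising sets of convex-cocompact elements}\label{s:min}

Fix an arbitrary cubulation $X$ of $G$. For $g\neq1$, let $\mathrm{Min}(g)$ be the union of the axes of $g$, let $P(g)$ be its convex hull, and let $\mathcal A(g)$ be the set of hyperplanes crossed by an axis. This section is devoted to the following statement.

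\begin{thm}\label{thm:segments}
Let $z\neq1$ be convex-cocompact in $X$. There exists $r$ such that, whenever $I(x,y)$ is at distance at least $r$ from $P(z)$, at most $r$ hyperplanes of $\mathcal A(z)$ separate $x$ from $y$.
\end{thm}

In particular, the stable minimising set $\bigcup_n\mathrm{Min}(z^n)$ of \cite{Gen} stays near $P(z)$. We first need a variant of the product decomposition \cite[Theorem 3.1]{Gen}. The use of the power $(\dim X)!$ goes back to \cite{Hae}.

\begin{lemma}\label{lem:P}
Let $g\neq1$ and $n=(\dim X)!$. Every hyperplane of $\mathcal A(g)$ crosses every $\langle g\rangle$-invariant convex subcomplex. We have $P(g)=P_0\times\ell$, where $\ell$ is crossed exactly by $\mathcal A(g)$ and $g^n$ acts trivially on $P_0$. Moreover, $C_G(g)$ acts cocompactly on $P(g)$.
\end{lemma}

\begin{proof}
For any hyperplane $J$, two of $J,gJ,\dots,g^{\dim X}J$ are equal or disjoint. Suppose that $J$ is crossed by an axis, and let $J^+$ be its forward halfspace. We obtain $g^nJ^+\subsetneq J^+$. So every $\langle g\rangle$-orbit meets both sides of $J$, which gives the first assertion.

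Any other hyperplane $J$ crossing $P(g)$ separates two axes, so it is transverse to all of $\mathcal A(g)$. This gives the product decomposition. The hyperplanes separating two given axes form a finite $g$-invariant set. So $J$ cannot be properly nested with one of its translates, and $g^n$ preserves both sides of $J$. Hence $g^n$ acts trivially on $P_0$.

It follows that a $\langle g^n\rangle$-orbit in $P(g)$ crosses each hyperplane at most once, so that $P(g)\subset\mathrm{Min}(g^n)$. Finally, $C_G(g^n)$ acts cocompactly on $\mathrm{Min}(g^n)$ (see \cite[Section 2.2]{Gen}), and it equals $C_G(g)$.
\end{proof}

\begin{cor}\label{cor:centralisers}
The centraliser of a finitely generated subgroup of $G$ is convex-cocompact in every cubulation, and in particular it is finitely generated. The same holds for the centre of such a centraliser.
\end{cor}

\begin{proof}
Both are finite intersections of centralisers of elements.
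\end{proof}

Let $z\neq1$ be convex-cocompact. The factor $\ell$ of $P(z)$ is the convex hull of an axis, so it is a $\langle z\rangle$-cocompact quasi-line. The elements of $\langle z\rangle$ move the points of $P_0$ by a bounded amount, because $z^n$ acts trivially and $P(z)$ is $C_G(z)$-cocompact.

Let $\nu_z(x)$ be the signed number of hyperplanes of $\mathcal A(z)$ separating a base vertex from $x$, divided by the translation length of $z$. As $\ell$ is a quasi-line, the signed and unsigned numbers of hyperplanes of $\mathcal A(z)$ separating two vertices have absolute values differing by a bounded amount. The centraliser preserves $\mathcal A(z)$ with its orientation, so
$$\nu_z(hx)=\nu_z(x)+\tau_z(h)\qquad(h\in C_G(z))$$
for a homomorphism $\tau_z:C_G(z)\to\mathbb Q$ with $\tau_z(z)=1$.

\begin{lemma}\label{lem:directions}
Let $A\leq G$ be abelian and convex-cocompact, of rank $r$. There are convex-cocompact elements $z_1,\dots,z_r$ generating a finite-index subgroup of $A$, with $\tau_{z_i}(z_j)=0$ for $i\neq j$. Every convex-cocompact subgroup of $A$ is commensurable with the subgroup generated by some of the $z_i$.
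\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:WW} to $A$ acting on a cocompact convex subcomplex. We get an $A$-cocompact convex product of quasi-lines $\ell_1\times\dots\times\ell_r$. A finite-index subgroup of $A$ preserves the factors and their ends, and signed translation lengths embed it in $\mathbb Z^r$. Choose $z_i$ translating along $\ell_i$ only. It has bounded orbits in the other factors, which proves the first assertion.

If a convex-cocompact subgroup $H\leq A$ translates along $\ell_i$, then the convex hull of an $H$-orbit is a product containing a bi-infinite geodesic of $\ell_i$. By cocompactness, $H$ contains a power of $z_i$.
\end{proof}

We call $z_1,\dots,z_r$ the \emph{directions} of $A$ in $X$. They are unique up to order and commensurability.

Take in particular $X=Y$. There, the directions are pure, since the convex hull of an axis of a non-pure element contains a plane. Applying this to the centre of $C_G(z)$, we see that every $z\neq1$ has a power whose pure factors $a_1,\dots,a_m$ belong to $G$, and then $C_G(z)=\bigcap C_G(a_i)$. We also see that the elements of an abelian subgroup which is convex-cocompact in $Y$ have only finitely many distinct centralisers.

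\begin{proof}[Proof of Theorem~\ref{thm:segments}]
In this proof constants may depend on $z$. Let $a_1,\dots,a_m$ be as above, and let $\lambda_i$ be the level of the ladder given by Lemma~\ref{lem:exist}(ii) for $a_i$. Its region lies in the convex hull of the axes of $a_i$ in $Y$, hence in a bounded neighbourhood of $P(a_i)\subset X$. The other $a_j$ preserve its rungs, so some power of $z$ shifts $\lambda_i$ by a non-zero constant.

Fix a large number $\rho$. Since $C_G(z)=\bigcap C_G(a_i)$, there is $r_0$ such that every vertex at distance $r_0$ from $P(z)$ is at distance at least $\rho$ from some $P(a_i)$.

Suppose that $d(I(x,y),P(z))\geq r_0$, and that $t$ hyperplanes of $\mathcal A(z)$ separate $x$ from $y$. The projection of $I(x,y)$ onto $P_0\times\ell$ contains a geodesic $[p,q]$ of length $t$ in the direction of $\ell$. Let $[p',q']$ be a parallel copy at distance $r_0$ from $P(z)$, and choose $i$ with $d(p',P(a_i))\geq\rho$.

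The subcomplex $P(a_i)$ is $\langle z\rangle$-invariant, so all the hyperplanes crossing $[p',q']$ cross it. Therefore the whole of $[p',q']$ is at distance at least $\rho$ from $P(a_i)$. Lemma~\ref{lem:contract}(ii) gives
$$|\lambda_i(p')-\lambda_i(q')|\leq O(t/\rho)+1.$$
On the other hand, $q$ is at bounded distance from $\langle z\rangle p$. So, for some $\varepsilon>0$ independent of $\rho$,
$$|\lambda_i(p')-\lambda_i(q')|\geq\varepsilon t-O(r_0+1).$$
For $\rho$ large enough, these two inequalities bound $t$.
\end{proof}

\section{Markers}\label{s:markers}

We begin by defining the subgroups $A_1,\dots,A_n$ of Theorem~\ref{intro:main}. For a line $c$, let $A(c)$ be the centre of $C_G(c)$. Let $c$ run over representatives of the conjugacy classes of lines. As $z$ runs over the non-trivial elements of these groups $A(c)$, only finitely many centralisers $C_G(z)$ occur. Fix a finite generating set for each of them. The \emph{test subgroups} are
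\begin{itemize}
\item the groups $A(c)$;
\item the centres of the groups $C_G(z)\cap C_G(h)$, where $h$ is a chosen generator of $C_G(z)$.
\end{itemize}
They are finite in number, and they are convex-cocompact in every cubulation by Corollary~\ref{cor:centralisers}.

From now on, $X_1$ and $X_2$ are two cubulations in which every test subgroup has the same directions.

\begin{definition}
A \emph{marker} consists of a number $s\geq2$, its \emph{size}, and, for $i=1,2$, a convex subcomplex $K^i\subset X_i$ and a function $f^i:X_i\to\mathbb R$ satisfying $f^i=f^i\circ\pi_{K^i}$.
\end{definition}

\begin{prop}\label{prop:markers}
There exist an integer $\kappa\geq1$, a number $\delta>0$ and a family of markers such that every marker of the family satisfies, for $i=1,2$:
\begin{itemize}
\item[(M1)] $f^i$ is $\kappa$-Lipschitz, and $K^1,K^2$ are at Hausdorff distance at most $\kappa s$;
\item[(M2)] if $w\in I(x,y)$ in $X_i$, then $f^i(w)$ is within $\kappa\log s$ of the real segment between $f^i(x)$ and $f^i(y)$;
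\item[(M3)] if $d(I(x,y),K^i)\geq\kappa s$ in $X_i$, then $|f^i(x)-f^i(y)|\leq\kappa\log s$;
\item[(M4)] $|f^1(x)-f^2(x)|\leq\kappa\log(s+d(x,K^1))$ for every $x$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(M5)] if $x,y\in X_1$ are at distance $L\geq\kappa$, then some marker of the family satisfies $s\leq\kappa L$, $d(y,K^1)\leq\kappa L$ and $|f^1(x)-f^1(y)|\geq L^\delta$.
\end{itemize}
\end{prop}

The family contains two kinds of markers, which we construct in turn. We will then verify (M5).

\subsection{Markers from directions}

Let $z$ be a direction of $A(c)$, for one of our representatives $c$. Set $s=2$, let $K^i$ be the subcomplex $P(z)$ of $X_i$, and let $f^i$ be the function $\nu_z$ of $X_i$. We include all the $G$-translates of these finitely many markers.

\begin{lemma}
These markers satisfy (M1)--(M4).
\end{lemma}

\begin{proof}
Property (M1) follows from Lemma~\ref{lem:P}. Property (M2) holds because $\ell$ is a quasi-line, and (M3) is Theorem~\ref{thm:segments}.

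For (M4), let $h$ be a chosen generator of $C_G(z)$. The centre of $C_G(z)\cap C_G(h)$ is a test subgroup containing $z$ and $h$. On it, $\tau_z$ is the homomorphism which sends $z$ to $1$ and kills the other directions. So $\tau_z(h)$ is the same for $X_1$ and $X_2$, and the two homomorphisms $\tau_z$ coincide on $C_G(z)$. By cocompactness, $f^1-f^2$ is bounded on $K^2$.

By (M3) in $X_1$, Lemma~\ref{lem:log} applies to the function $f^1$ and the subcomplex $K^2$ of $X_2$. Hence $f^1(x)$ is within $O(\log(2+d(x,K^2)))$ of $f^1(\pi_{K^2}(x))$, which equals $f^2(x)+O(1)$.
\end{proof}

\subsection{Markers from branching ladders}

Fix a branching ladder of size $s$, and let $X$ be either $X_1$ or $X_2$. By Corollary~\ref{cor:centralisers}, the groups $\Psi=C_G(U)$ and $\Psi'=C_G(\Psi)$ are convex-cocompact in $X$. Note that $U\leq\Psi'$. Choose a $\Psi$-invariant cocompact convex subcomplex $E\subset X$ with the least possible number of orbits of vertices. This choice is made once for each $G$-orbit of pairs $(g,\Lambda)$.

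\begin{lemma}\label{lem:product}
The convex hull of $\Psi'E$ splits as $M\times E$, and the $\Psi$-orbits in $M$ have uniformly bounded diameter.
\end{lemma}

\begin{proof}
For $b\in\Psi'$, the projection of $bE$ onto $E$ is convex and $\Psi$-invariant. By minimality it is $E$. So all the translates $bE$ are crossed by the same hyperplanes. Any other hyperplane crossing the hull separates two translates, and is therefore transverse to those crossing $E$. This gives the splitting.

The factor $M$ is the image of the convex hull of a $\Psi'$-orbit, so it is $\Psi'$-cocompact. The group $\Psi$ fixes a vertex of $M$ and commutes with $\Psi'$, so its orbits are uniformly bounded.
\end{proof}

Since $U\times\Psi$ acts cocompactly on $\Pi$, the subcomplex $\Pi$ lies within $O(1)$ of $M\times E$. By the lemma, the image in $M$ of each fibre has diameter $O(1)$. Since $\lambda$ is $\Psi$-invariant, the lemma also gives
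\begin{equation}\label{eq:fibre}
\lambda(m,e)=\lambda(m,e')+O(1)\qquad(m\in M,\ e,e'\in E).
\end{equation}
Let $D\subset M$ be the convex hull of the image of the region $R$. It has diameter $O(s)$, as $X$ is finite-dimensional. Set
$$K=D\times E,\qquad f=\lambda\circ\pi_K.$$
Then $R$ lies within $O(1)$ of $K$, and $K$ lies within $O(s)$ of $R$. Lemmas~\ref{lem:contract}(ii) and~\ref{lem:log} give
\begin{equation}\label{eq:level}
|f(x)-\lambda(x)|=O(\log(2+d(x,K))).
\end{equation}
Carrying this out in both $X_1$ and $X_2$ defines a marker of size $s$.

\begin{lemma}
These markers satisfy (M1)--(M4).
\end{lemma}

\begin{proof}
Property (M1) is clear, and (M4) follows from \eqref{eq:level}.

For (M3), set $p=\pi_K(x)$. Let $q$ have the $D$-coordinate of $\pi_K(y)$ and the $E$-coordinate of $p$. Then $q\in\pi_K(I(x,y))$ and $d(p,q)=O(s)$. Take a parallel copy $[p',q']$ of $[p,q]$ at distance $\kappa_0s$ from $K$, where $\kappa_0$ is a large fixed integer and $\kappa\geq\kappa_0$. In $Y$ we have $d(p',q')<d(p',R)$, so $|\lambda(p')-\lambda(q')|\leq1$. We conclude by \eqref{eq:fibre} and \eqref{eq:level}.

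For (M2), projecting to $K$ and using \eqref{eq:fibre}, we may assume that $w$ lies on a geodesic $\alpha$ from $x$ to $y$ in $D\times\{e\}$. This geodesic has length $O(s)$. Let $V_1,\dots,V_m$ be the rungs separating $w$ from both $x$ and $y$, listed towards $w$. We must show that $m=O(\log s)$.

View $\alpha$ as a path in $Y$. Let $a_j$ be the last time before $w$, and $b_j$ the first time after $w$, at which it crosses $V_j$. Put $t_j=b_j-a_j$. We have $a_j\leq a_{j+1}\leq b_{j+1}\leq b_j$. By Lemma~\ref{lem:contract}(i), the points $\alpha(a_j)$ and $\alpha(b_j)$ are within $O(t_j-t_{j+1}+1)$ of the same fibre. That fibre has bounded image in $M$, and $\alpha$ is a geodesic of $M$. So, for a uniform constant $\theta\geq1$,
$$t_j\leq\theta(t_j-t_{j+1}+1),\qquad\text{that is,}\qquad t_{j+1}\leq(1-1/\theta)t_j+1.$$
Hence $t_j\leq2\theta$ for some $j=O(\log s)$, unless $m$ is already smaller. Only boundedly many rungs remain after that.
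\end{proof}

\subsection{Markers separate points}

\begin{proof}[Proof of Proposition~\ref{prop:markers}]
It remains to prove (M5). We work in $X_1$, drop the superscripts, and assume that $L=d(x,y)$ is large.

Write $(x',y')\prec(x,y)$ if every halfspace containing $x'$ but not $y'$ contains $x$ but not $y$. This relation is transitive, and it holds when $x',y'$ are the projections of $x,y$ onto a convex subcomplex. It implies $x'\in I(x,y')$ and $y'\in I(x',y)$. By (M2), every marker then satisfies
\begin{equation}\label{eq:prec}
|f(x)-f(y)|\geq|f(x')-f(y')|-O(\log s).
\end{equation}

We construct pairs $(x_j,y_j)\prec(x,y)$ and lines $c_1,\dots,c_j$, starting from $(x_0,y_0)=(x,y)$, with the following properties.
\begin{itemize}
\item The label sets $\Lambda_1,\dots,\Lambda_j$ of the lines are disjoint and pairwise adjacent, and their products $\Pi_1,\dots,\Pi_j$ have a common vertex.
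\item The vertices $x_j,y_j$ are within $O(1)$ of each $P(c_i)$, and within $O(L)$ of $y$.
\item The distance $L_j=d(x_j,y_j)$ is at least $L^{(3N)^{-j}}$.
\end{itemize}
Each $\Pi_i$ is at bounded Hausdorff distance from $P(c_i)$. So $x_j$ and $y_j$ are within $O(1)$ of
$$\Pi_1\cap\dots\cap\Pi_j=F_1\times\dots\times F_j\times\Phi',$$
where $\Phi'$ has its labels in $\bigcap\Lambda_i^\perp$. For $j=0$, this means $\Phi'=Y$. Let $d$ be the distance between the $\Phi'$-coordinates of the projections of $x_j$ and $y_j$. There are two cases.

\medskip\noindent
Case 1: $d\leq\sqrt{L_j}$. Then $y_j$ is within $O(\sqrt{L_j})$ of $\langle c_1,\dots,c_j\rangle x_j$. The groups $A(c_i)$ commute with each other, because $A(c_i)\leq C_G(c_l)$ for all $i,l$. Thus $y_j$ is within $O(\sqrt{L_j})$ of $ax_j$, where $a$ is a product of boundedly many powers of directions $z$ of the $A(c_i)$.

The vertex $x_j$ is within $O(1)$ of each $P(z)$, since $C_G(c_i)\leq C_G(z)$. The other directions preserve $P(z)$. Apply the factors of $a$ one at a time. All but $O(1)$ of the hyperplanes crossed when a power of $z$ is applied belong to $\mathcal A(z)$. So a definite proportion of the $L_j$ hyperplanes separating $x_j$ from $y_j$ belong to a single $\mathcal A(z)$. By \eqref{eq:prec}, the marker of this $z$ satisfies (M5) for a suitable $\delta$.

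\medskip\noindent
Case 2: $d>\sqrt{L_j}$. Apply Lemma~\ref{lem:exist}(i) in the copy of $\Phi'$ through the projection of $x_j$. We get a ladder with labels in $\bigcap\Lambda_i^\perp$ and with $\beta\subset\bigcap\Pi_i$. It has size $O(L)$, it lies within $O(L)$ of $y$, and
$$|\lambda(x_j)-\lambda(y_j)|\geq\varepsilon L_j^{1/2N}$$
for a uniform $\varepsilon>0$. If the ladder is branching, its marker satisfies (M5) by \eqref{eq:level} and \eqref{eq:prec}.

Otherwise it defines a line $c_{j+1}$. Let $x_{j+1},y_{j+1}$ be the projections of $x_j,y_j$ onto $P(c_{j+1})$. The region of the ladder is within $O(1)$ of $P(c_{j+1})$. So, by Lemmas~\ref{lem:contract}(ii) and~\ref{lem:log}, projecting changes levels by $O(\log L)$. Hence $L_{j+1}\geq L_j^{1/3N}$. Finally, $P(c_{j+1})$ comes within $O(1)$ of each $P(c_i)$, so $x_{j+1}$ and $y_{j+1}$ remain within $O(1)$ of each $P(c_i)$. The construction continues.

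\medskip\noindent
Since the sets $\Lambda_i$ are disjoint, the process stops after at most $N$ steps. All the constants, including $\delta$, are therefore uniform.
\end{proof}

\section{Comparison of two cubulations}\label{s:main}

We can now prove the main result, in the following form.

\begin{thm}\label{thm:main}
If every test subgroup has the same directions in $X_1$ and in $X_2$, then $X_1$ and $X_2$ induce the same coarse median.
\end{thm}

The essential step is to remove the dependence on $d(x,K^1)$ from (M4).

\begin{lemma}\label{lem:key}
There exists $\kappa'$ such that $|f^1(x)-f^2(x)|\leq\kappa'\log s$ for every marker of the family and every $x$.
\end{lemma}

\begin{proof}
We argue by induction on $d(x,K^1)$, for all markers simultaneously. The constant $\kappa'$ and an auxiliary constant $Q\geq\kappa$ are chosen at the end, and the constants in $O(\cdot)$ do not depend on them. We may assume that $\delta\leq1$. Set
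$$L_0=\lceil(Qs)^{1/\delta}\rceil,\qquad L=2\kappa L_0,\qquad\eta=\log(Qs).$$
If $d(x,K^1)\leq L$, then (M4) gives $|f^1(x)-f^2(x)|=O(\eta)$.

Otherwise, follow a geodesic of $X_1$ from $\pi_{K^1}(x)$ to $x$. Let $y'$ and $y$ be its vertices at times $L-L_0$ and $L$. Apply (M5) to $y'$ and $y$, and denote the resulting marker with bars. Its size satisfies $\log\bar s=O(\eta)$, and $d(y,\bar K^1)\leq L/2$. Changing the sign of $\bar f^1$ and $\bar f^2$ if necessary, we have
$$\bar f^1(y)\geq a+Qs,\qquad\text{where }a=\bar f^1(y').$$
Notice that $d(x,\bar K^1)<d(x,K^1)$, so the induction hypothesis applies to $x$ and the new marker.

\begin{claim}
On the interval $I(x,y)$ of $X_2$, we have $\bar f^2\geq a+Qs-O((1+\kappa')\eta)$. On $K^2$, we have $\bar f^2\leq a+O(s+\eta)$.
\end{claim}

In $X_1$ we have $y\in I(y',x)$. Provided $Q$ is large, (M2) gives $\bar f^1(x)\geq a+Qs-O(\eta)$. We pass from $\bar f^1$ to $\bar f^2$ by the induction hypothesis at $x$, and by (M4) at $y$. Then (M2) in $X_2$ yields the first inequality.

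For every $q\in K^1$ we have $y'\in I(q,y)$, so (M2) gives $\bar f^1(q)\leq a+O(\eta)$. By (M1), $\bar f^1\leq a+O(s+\eta)$ on $K^2$. Now every vertex of $K^2$ has the same projection onto $\bar K^2$ as some vertex $q'\in K^2$ with
$$d(q',\bar K^2)=d(K^2,\bar K^2)=O(L).$$
Applying (M4) at $q'$ gives the second inequality, and the claim is proved.

\medskip
Since $\bar f^2$ is $\kappa$-Lipschitz, the claim shows that $d(I(x,y),K^2)\geq\kappa s$ in $X_2$ as soon as
\begin{equation}\label{eq:choice}
Qs\geq\theta\big(s+(1+\kappa')\eta\big),
\end{equation}
for a constant $\theta$ independent of $Q$ and $\kappa'$. In that case (M3) gives $|f^2(x)-f^2(y)|\leq\kappa\log s$. Also $f^1(x)=f^1(y)$, because $x$ and $y$ have the same projection onto $K^1$. Finally $|f^1(y)-f^2(y)|=O(\eta)$ by (M4).

In both cases we obtain $|f^1(x)-f^2(x)|\leq\theta'\eta$, with $\theta'$ independent of $Q$ and $\kappa'$. Since $\eta\leq(1+\log Q)\log s$, the induction closes with $\kappa'=\theta'(1+\log Q)$. With this value of $\kappa'$, the right-hand side of \eqref{eq:choice} is $O((1+\log Q)^2s)$. So \eqref{eq:choice} holds for all $s\geq2$ once $Q$ is large enough.
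\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix three points $x,y,w$. Let $m_i$ be their median in $X_i$, and let $L$ be the distance between $m_1$ and $m_2$ in $X_1$. If $L\geq\kappa$, then (M5) provides a marker of size at most $\kappa L$ with $|f^1(m_1)-f^1(m_2)|\geq L^\delta$.

By (M2), $f^i(m_i)$ is within $O(\log L)$ of the median of the three real numbers $f^i(x),f^i(y),f^i(w)$. By Lemma~\ref{lem:key}, $f^1$ and $f^2$ differ by $O(\log L)$ everywhere. Hence $L^\delta=O(\log L)$, so $L$ is bounded independently of $x,y,w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
Take for $A_1,\dots,A_n$ the test subgroups of a finite-index special subgroup. Theorem~\ref{thm:FLS} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. Under (iii), the test subgroups have the same directions in $X_1$ and $X_2$, so Theorem~\ref{thm:main} gives (i).
\end{proof}

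\section{Applications}\label{s:app}

In this section $W=W_\Gamma$ is a right-angled Coxeter group, and $G$ is a finite-index normal subgroup which is cocompact special \cite{HW2}.

\subsection{Restrictions to parabolic subgroups}

A \emph{diagonal} is a pair of non-adjacent vertices of $\Gamma$. Let $\Delta\subset\Gamma$ be maximal among the joins of diagonals. Then $W_\Delta$ is a product of infinite dihedral groups, and $W_{\Delta^\perp}$ is finite. So $W_\Delta$ has finite index in a maximal virtually abelian parabolic subgroup, and Theorem~\ref{thm:WW} shows that it is convex-cocompact in every cubulation. Theorem~\ref{intro:b} is therefore contained in the next statement.

\begin{thm}\label{thm:b}
If two cubulations of $W$ induce the same coarse median on $W_\Delta$ for every maximal join of diagonals $\Delta$, then they induce the same coarse median on $W$.
\end{thm}

We use the description of centralisers in graph products \cite{Bar}. Every infinite-order element of $W$ has a power conjugate to a product $g=g_1\cdots g_r$ with the following properties.
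\begin{itemize}
\item Each $g_j$ is a non-trivial element of $G\cap W_{\Lambda_j}$.
\item The sets $\Lambda_j$ are pairwise adjacent, are not joins, and have at least two vertices.
\item The centraliser $C_G(g_j)$ is commensurable with $\langle g_j\rangle\times W_{\Lambda_j^\perp}$.
\end{itemize}

\begin{lemma}\label{lem:nondihedral}
Assume that $|\Lambda_1|\geq3$. In any cubulation of $W$, the element $g$ is convex-cocompact if and only if $r=1$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_1$. As $W_\Lambda$ is not virtually cyclic, some $h\in G\cap W_\Lambda$ does not commute with $g_1$. Then $C_G(g_1)\cap C_G(h)$ is commensurable with $W_{\Lambda^\perp}$. So $W_{\Lambda^\perp}$ is convex-cocompact by Corollary~\ref{cor:centralisers}.

Let $V$ be the centre of $C_G(g_1)$, and let $V'=V\cap W_{\Lambda^\perp}$. Both are convex-cocompact, and $\langle g_1\rangle\times V'$ has finite index in $V$. By Lemma~\ref{lem:directions}, exactly one direction of $V$ is not virtually in $V'$. Write it as $z=g_1^ev$, with $e\neq0$ and $v\in V'$.

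The group $W_{\Lambda^\perp}$ normalises $V$ and $V'$, and it permutes the directions. So it preserves the commensurability class of $z$. Since it centralises $g_1$, it must centralise $v$. The centre of a right-angled Coxeter group is finite, so $v=1$. Thus $g_1$ is convex-cocompact.

Now suppose that $r\geq2$ and that $g$ is convex-cocompact. Then $g$ and $g_1$ are distinct directions of the centre of $C_G(g)\cap C_G(g_1)$. The intersection of this centre with $W_{\Lambda^\perp}$ is convex-cocompact and contains $gg_1^{-1}$. By Lemma~\ref{lem:directions} it contains a power of $g_1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Let $g=g_1\cdots g_r$ be as above. If some $\Lambda_j$ has at least three vertices, Lemma~\ref{lem:nondihedral} shows that the convex-cocompactness of $g$ does not depend on the cubulation. Otherwise $g$ lies in some $W_\Delta$, where the two cubulations have the same convex-cocompact subgroups by Theorem~\ref{thm:FLS}. Theorem~\ref{intro:main} concludes the proof.
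\end{proof}

Consider an induced square with diagonals $\{s_1,t_1\}$ and $\{s_2,t_2\}$, and set $g_i=t_is_i$. We say that a cubulation \emph{rotates} the square \emph{with slope} $b/a$ if $g_1^ag_2^b$ is convex-cocompact, where $a,b>0$.

\begin{cor}\label{cor:slopes}
A cubical coarse median on $W$ is determined by the set of rotated squares together with their slopes. A bonded square is never rotated.
\end{cor}

\begin{proof}
Let $\Delta$ be a maximal join of $k$ diagonals. The corresponding elements $g_1,\dots,g_k$ form a basis of $\mathbb Q^k$, the rational span of the translation subgroup of $W_\Delta$. A generator from the $i$th diagonal acts as the reflection which negates $g_i$ and fixes the other basis vectors. It also permutes the $k$ lines spanned by the directions.

Being a reflection, it either preserves each of these lines, in which case $g_i$ is a direction, or it swaps exactly two of them, in which case $g_i$ lies in their span. The reflections commute. So two swapped pairs are equal or disjoint, and no $g_i$ spans a swapped line. Counting dimensions, the span of each swapped pair contains exactly two basis vectors $g_i,g_j$, and the pair is of the form $g_i^ag_j^{\pm b}$. Thus the directions are determined by the rotated squares and their slopes. The first assertion follows from Theorem~\ref{thm:b}, applied with Theorem~\ref{intro:main} for $W_\Delta$.

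If a square is rotated, then by Lemma~\ref{lem:directions} every convex-cocompact subgroup containing a power of $g_1$ contains a power of $g_2$. This applies to the centre of $C_G(g_1^n)$, where $g_1^n\in G$. If the square were also bonded, then up to symmetry some vertex $v$ outside it would be adjacent to $s_1$ and $t_1$ but not to $s_2$. The powers of $vs_2$ would commute with $g_1$ but with no power of $g_2$, a contradiction.
\end{proof}

\subsection{Rotating a square}

We finish by constructing cubulations.

\begin{thm}\label{thm:rotate}
Let $\Delta\subset\Gamma$ be an induced square which is not bonded. For all integers $p,q\geq1$, some cubulation of $W$ rotates $\Delta$ with slope $p/q$.
\end{thm}

Let $A=W_\Delta$. It acts geometrically on the square grid $E$ of the plane as follows: $s_1,t_1,s_2,t_2$ are the reflections in the lines
$$x+y=0,\qquad x+y=p,\qquad x-y=0,\qquad x-y=q$$
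respectively. This is the rotated action of \cite{FLS}, with two parameters added. The elements $g_1$ and $g_2$ translate by $(p,p)$ and $(q,-q)$. So, for $a,b>0$, the element $g_1^ag_2^b$ is convex-cocompact in $E$ exactly when $b/a=p/q$.

We extend this action to $W$ by viewing $W$ as a graph-wreath product over $A$. The construction is in the spirit of the median models of lamplighter groups \cite{Lamp}.

\begin{proof}[Proof of Theorem~\ref{thm:rotate}]
For $v\in\Gamma\setminus\Delta$, let $A_v\leq A$ be generated by the neighbours of $v$ in $\Delta$. Since $\Delta$ is not bonded, a vertex adjacent to both ends of one diagonal is adjacent to all of $\Delta$. So $A_v$ is either finite or equal to $A$.

Let $\widetilde\Gamma$ be the graph whose vertices are the pairs $(v,aA_v)$, with an edge between $(v,aA_v)$ and $(w,aA_w)$ whenever $v$ and $w$ are adjacent in $\Gamma\setminus\Delta$ and $a\in A$. The group $A$ acts on $\widetilde\Gamma$. Comparing presentations gives
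$$W=W_{\widetilde\Gamma}\rtimes A.$$
Fix a vertex $e_0\in E$. To $u=(v,aA_v)$ we assign the convex subcomplex $E_u\subset E$ equal to the convex hull of $aA_ve_0$ if $A_v$ is finite, and to $E$ otherwise. This assignment is $A$-equivariant. Adjacent vertices of $\widetilde\Gamma$ receive intersecting subcomplexes, and each vertex of $E$ lies in only finitely many $E_u$.

Let $\Sigma$ be the Davis complex of $W_{\widetilde\Gamma}$, whose edges are labelled by the vertices of $\widetilde\Gamma$. Define $X\subset\Sigma\times E$ as the union of the products $Q\times Q'$, where $Q$ is a cube of $\Sigma$ and $Q'$ is a cube of $E$ contained in $E_u$ for every label $u$ of $Q$. The group $W$ acts on $\Sigma\times E$, on the second factor through $A$, and it preserves $X$. The complex $X$ is locally finite, and its vertices have finite stabilisers and fall into finitely many orbits. So the action is geometric.

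\begin{claim}
The complex $X$ is CAT(0).
\end{claim}

A set of pairwise adjacent vertices in the link of $(k,e)$ consists of a clique $T$ of $\widetilde\Gamma$ and of edges spanning a cube $Q'$ of $E$, where $e$ and each of these edges lie in $E_u$ for every $u\in T$. By convexity $Q'\subset E_u$ for every $u\in T$. So links are flag.

Each copy $\{k\}\times E$ is contractible, so collapsing these copies to points does not change the fundamental group. After collapsing, the edges lying over a given edge of $\Sigma$ with label $u$ are all homotopic, because $E_u$ is non-empty and connected. Every square of $\Sigma$ lifts to $X$, because $E_u\cap E_{u'}\neq\emptyset$ for adjacent $u,u'$. As $\Sigma$ is simply connected, so is $X$. This proves the claim.

\medskip
The $A$-invariant subcomplex $\{1\}\times E$ is locally convex, hence convex. So an element of $A$ is convex-cocompact in $X$ if and only if it is convex-cocompact in $E$.
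\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:a}]
If every induced square is bonded, uniqueness is \cite[Corollary C]{FLS}; it also follows from Corollary~\ref{cor:slopes}. Otherwise, Theorem~\ref{thm:rotate} gives one cubulation for each positive rational slope. They have pairwise different convex-cocompact subgroups, hence pairwise different coarse medians by Theorem~\ref{thm:FLS}.
\end{proof}

\section{Open questions}\label{s:q}

Corollary~\ref{cor:slopes} describes a cubical coarse median by finitely many rational slopes, and Theorem~\ref{thm:rotate} realises any slope on any one admissible square. We have not determined which combinations occur. The proof of the corollary shows that two distinct rotated squares cannot share a diagonal.

\begin{question}
Given non-bonded squares of $\Gamma$, no two of which share a diagonal, is there a cubulation of $W_\Gamma$ rotating exactly these squares, with prescribed slopes?
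\end{question}

Specialness is used throughout Section~\ref{s:min}, and Theorem~\ref{thm:segments} is false without it. It fails for Rattaggi's lattice in a product of two trees, discussed in \cite{Gen}. We do not know whether the equivalence of (i) and (ii) in Theorem~\ref{intro:main} fails as well.

\begin{question}
Does some group have two cubulations with the same convex-cocompact cyclic subgroups but different coarse medians?
\end{question}

\end{document}
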